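\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\HH}{{\mathfrak H}^1(M)}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:} }{\ $\blacksquare$\par\medskip}

\begin{document}

\begin{center}
{\LARGE\bf Meromorphic functions on complex\\[2mm]
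nilmanifolds: a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\small
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract}\\
Let $M=\Gamma\backslash G$ be a nilmanifold with a left-invariant
complex structure $I$, and $\g$ the Lie algebra of $G$. By a theorem
of Fino, Grantcharov and Verbitsky, meromorphic functions on $M$ are
constant along $[\g,\g]+I[\g,\g]$, so the algebraic dimension of $M$
is at most the number of independent closed holomorphic 1-forms. We
give a short proof, based on the fact that the cone of semipositive
Hermitian forms contains no line. It needs no algebraic reduction, no
theory of holomorphic foliations and no classification of K\"ahler
nilmanifolds, and it applies to every closed positive $(1,1)$-current.
\end{minipage}}
\end{center}

\tableofcontents

\section{Introduction}

\subsection{Complex nilmanifolds and their meromorphic functions}

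Let $G$ be a connected, simply connected nilpotent Lie group, and
$\Gamma\subset G$ a cocompact lattice. The quotient
$M=\Gamma\backslash G$ is called a {\bf nilmanifold}. We view the Lie
algebra $\g$ as the space of left-invariant vector fields. These
descend to $M$ and trivialize $TM$, and the flow of $x\in\g$ is right
multiplication by $\exp(tx)$.

A {\bf complex structure} on $\g$ is an operator $I$ with $I^2=-1$ and
\begin{equation}\label{nij}
[Ix,Iy]-I[Ix,y]=[x,y]+I[x,Iy]\qquad\text{for all } x,y\in\g.
\end{equation}
It turns $M$ into a compact complex manifold, a {\bf complex
nilmanifold}. Tori, primary Kodaira surfaces and the Iwasawa manifold
are the first examples. Among complex nilmanifolds, only tori are
K\"ahler (\cite{BG}).

The subspace
\[
\h:=[\g,\g]+I[\g,\g]
\]
is an $I$-invariant ideal. It therefore spans a foliation
$\Sigma\subset TM$ whose leaves are complex manifolds. Our aim is a
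simple proof of the following result of Fino, Grantcharov and
Verbitsky.\footnote{Statement numbers in \cite{FGV}, and our description
of its proof, refer to the arXiv version dated April 8, 2016.}

\begin{theorem}[{\cite[Theorem 1.1]{FGV}}]\label{main}
A meromorphic function on a complex nilmanifold is constant on each
leaf of $\Sigma$ (away from its points of indeterminacy).
\end{theorem}

\begin{pf}See Subsection \ref{mero}.\end{pf}

\subsection{Algebraic dimension, K\"ahler rank and currents}
\label{statements}

\begin{definition}
For a compact connected complex manifold $M$, the {\bf algebraic
dimension} $a(M)$ is the transcendence degree over $\C$ of the
meromorphic function field. We write $\HH$ for the space of {\bf
holomorphic differentials}, that is, of closed $(1,0)$-forms. The {\bf
K\"ahler rank} $k(M)$ is the largest rank attained by the absolutely
continuous parts of closed positive $(1,1)$-currents with analytic
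singularities.
\end{definition}

\begin{theorem}[{\cite[Theorems 1.8 and 1.10]{FGV}}]\label{dimension}
Every complex nilmanifold satisfies
\[
a(M)\leq\dim\HH=\dim_\C\g/\h=k(M).
\]
\end{theorem}

\begin{pf}See Subsection \ref{mero}.\end{pf}

The image $\Lambda$ of $\Gamma$ in the vector space
$V:=G/[G,G]=\g/[\g,\g]$ is a lattice (\cite{M}). A subspace of $\g$
containing $[\g,\g]$ is {\bf rational} if its image in $V$ is spanned
by vectors of $\Lambda$. Let $\h_1$ be the smallest rational
$I$-invariant subspace containing $\h$. The quotient of $\g/\h_1$ by
the image of $\Lambda$ is a complex torus $B$. The projection
$\Psi\colon M\to B$ is a holomorphic submersion, and its fibres are
the orbits of $\exp\h_1$.

\begin{corollary}[{\cite[Corollary 1.11]{FGV}}]\label{maps}
If $X$ is a K\"ahler manifold, every meromorphic map
$M\dashrightarrow X$ is the composition of $\Psi$ with a meromorphic
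map $B\dashrightarrow X$. In particular, $a(M)=a(B)$.
\end{corollary}

\begin{pf}See Subsection \ref{kahler}.\end{pf}

We deduce all three statements from the next one. Its counterpart
\cite[Proposition 3.15]{FGV} concerns the absolutely continuous part
of the current.

\begin{theorem}\label{currents}
Let $T$ be a closed positive $(1,1)$-current on a complex nilmanifold.
Then $\iota_xT=0$ for all $x\in\h$.
\end{theorem}

\begin{pf}See Subsection \ref{mero}.\end{pf}

\subsection{Earlier work and the idea of the proof}

For complex parallelizable manifolds, the bound on $a(M)$ is found in
\cite{W}. For general complex nilmanifolds, the only proof known to us
is that of \cite{FGV}; the later paper \cite{AV} applies the theorem
to hypercomplex nilmanifolds.

The proof in \cite{FGV} pulls back a K\"ahler form from the algebraic
reduction and averages it to a closed semipositive form $\eta$ on $\g$.
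Then come three steps. The null-space $N$ of $\eta$ is shown to be a
holomorphic subalgebra, using the elliptic structures of \cite{J}. A
computation with brackets and an induction show that $N$ is an ideal.
Finally, the Benson--Gordon theorem \cite{BG} is applied to $\g/N$.
(A variant for rational classes replaces the second step by Malcev's
theory.)

We keep the averaging and replace these three steps by one. Given
$z\in[\g,\g]$ with $[z,\g]$ inside an ideal contained in $N$, we move
$\eta$ by the automorphisms $e^{t\ad Iz}$. The resulting forms are
semipositive for all $t\in\R$ and depend affinely on $t$. So they do
not depend on $t$ at all, and this forces $z\in N$.

Several ingredients are borrowed. Averaging goes back to Belgun
\cite{B}. Its use for this problem, and the idea of descending along
the lower central series, are taken from \cite{FGV}. Differentiating a
closed form along $e^{t\ad Iz}$, for $z$ in an abelian ideal, is a
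classical device in the theory of homogeneous K\"ahler manifolds
(\cite{GPV}, \cite{DN}). The affine dependence on $t$ is an algebraic
analogue of the Duistermaat--Heckman theorem \cite{DH}. Our
contribution is to notice that this device works for degenerate forms,
with no assumption on the null-space, and settles the problem by
itself. No result of these papers is used in the proofs.

\section{Averaging a positive current}

\begin{definition}
A form $\eta\in\Lambda^2\g^*$ is {\bf semipositive Hermitian} if
$\eta(Ix,Iy)=\eta(x,y)$ and $\eta(x,Ix)\geq0$ for all $x,y\in\g$. It is
{\bf closed} if $d\eta=0$, that is,
\begin{equation}\label{closed}
\eta(u,[x,y])=\eta([u,x],y)+\eta(x,[u,y])
\qquad\text{for all } u,x,y\in\g.
\end{equation}
Its {\bf null-space} is $N(\eta):=\{x\in\g\mid\eta(x,Ix)=0\}$.
\end{definition}

By the Cauchy--Schwarz inequality for the symmetric form $\eta(x,Iy)$,
the null-space is the kernel of $\eta$. It is an $I$-invariant subspace.

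Let $\nu$ be a volume form on $M$ coming from a left-invariant one on
$G$. Nilpotent groups are unimodular, so the flow of each $x\in\g$
preserves $\nu$. Hence $\int_M(xF)\,\nu=0$ for every generalized
function $F$. We regard a $(1,1)$-current $T$ as a 2-form whose
coefficients $T(x,y)$ are generalized functions. If $T$ is positive,
each $T(x,Ix)\,\nu$ is a non-negative measure.

\begin{proposition}\label{average}
Let $T$ be a closed positive $(1,1)$-current on $M$. Then
\[
\eta(x,y):=\int_M T(x,y)\,\nu,\qquad x,y\in\g,
\]
is a closed semipositive Hermitian form, and $\iota_xT=0$ for all
$x\in N(\eta)$.
\end{proposition}

\begin{pf}
The form $\eta$ inherits $I$-invariance and semipositivity from $T$.
Integrating the identity
\[
0=dT(u,x,y)=\sum_{\text{cyclic}}\bigl(u\,T(x,y)-T([u,x],y)\bigr)
\]
against $\nu$ kills the derivatives and leaves \eqref{closed}. If
$x\in N(\eta)$, the non-negative measure $T(x,Ix)\,\nu$ has total mass
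zero, so it vanishes. Then for all $y\in\g$ and $s\in\R$,
\[
0\leq T\bigl(y+sx,I(y+sx)\bigr)=T(y,Iy)+2s\,T(x,Iy),
\]
which gives $T(x,Iy)=0$.
\end{pf}

\section{Positive forms and currents on nilmanifolds}

\subsection{Closed semipositive forms on a nilpotent Lie algebra}

\begin{theorem}\label{algebra}
Let $\g$ be a nilpotent Lie algebra with a complex structure $I$, and
$\eta$ a closed semipositive Hermitian form on $\g$. Then
$\h\subset N(\eta)$.
\end{theorem}

\begin{pf}
Put $N=N(\eta)$, $\g^1=[\g,\g]$ and $\g^{k+1}=[\g,\g^k]$. Since $N$ is
$I$-invariant and $\g^k=0$ for large $k$, it suffices to prove that
$\g^{k+1}\subset N$ implies $\g^k\subset N$, for each $k\geq1$. Assume
$\g^{k+1}\subset N$, fix $z\in\g^k$, and set
\[
W:=\g^{k+1}+I\g^{k+1}\subset N,\qquad A:=\ad(Iz),\qquad
\eta_t(x,y):=\eta(e^{tA}x,e^{tA}y).
\]

{\bf Step 1: $\eta_t$ is semipositive Hermitian for all $t\in\R$.}
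By \eqref{nij},
\begin{equation}\label{commute}
AIx-IAx=[z,x]+I[z,Ix]\in W\qquad\text{for all } x\in\g.
\end{equation}
The operator $A$ preserves the ideal $\g^{k+1}$, so by \eqref{commute}
it preserves $W$ and acts complex-linearly on $\g/W$. The same is then
true of $e^{tA}$. As $\eta$ descends to a semipositive Hermitian form
on $\g/W$, the assertion follows.

\smallskip
{\bf Step 2: $\eta_t$ is affine in $t$.}
Since $[z,\g]\subset N$, formula \eqref{closed} with $u=z$ gives
$\eta(z,[\g,\g])=0$. Using \eqref{commute}, we get
\[
\eta(Iz,Ax)=-\eta(z,IAx)=-\eta(z,AIx)=0\qquad\text{for all } x\in\g.
\]
Now apply \eqref{closed} with $u=Iz$. Since $e^{tA}$ is an automorphism
of $\g$,
\[
\frac{d}{dt}\,\eta_t(x,y)=\eta\bigl(Iz,[e^{tA}x,e^{tA}y]\bigr)
=\eta\bigl(Iz,e^{tA}[x,y]\bigr)=\eta(Iz,[x,y]).
\]
Thus $\eta_t=\eta+t\beta$, where $\beta(x,y):=\eta(Iz,[x,y])$.

\smallskip
{\bf Step 3: conclusion.}
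By Steps 1 and 2, $\beta$ is $I$-invariant and
$\eta(x,Ix)+t\beta(x,Ix)\geq0$ for all real $t$. Hence $\beta(x,Ix)=0$
for all $x$, and $\beta=0$ by polarization. This says that
$\eta(Iz,[\g,\g])=0$. But $z\in[\g,\g]$, so $\eta(Iz,z)=0$, that is,
$z\in N$.
\end{pf}

\begin{remark}
In \cite[Theorem 3.12]{FGV}, this is proved under the additional
assumption that $N(\eta)$ is a holomorphic subalgebra. For positive
definite $\eta$, Theorem \ref{algebra} says that a K\"ahler nilpotent
Lie algebra is abelian. So the fact quoted from \cite{BG} in the
original proof is here a consequence of the argument.
\end{remark}

\subsection{Meromorphic functions and holomorphic differentials}
\label{mero}

\begin{pf}[Proof of Theorem \ref{currents}]
Apply Theorem \ref{algebra} to the form $\eta$ of
Proposition~\ref{average}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Write a meromorphic function locally as $f=f_0/f_1$, with $f_0$ and
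$f_1$ holomorphic and coprime. The pair $(f_0,f_1)$ is unique up to an
invertible factor, and $\log(|f_0|^2+|f_1|^2)$ is plurisubharmonic.
Therefore
\[
T:=\ii\partial\bar\partial\log(|f_0|^2+|f_1|^2)
\]
is a globally defined closed positive current. Outside the
indeterminacy set $Z=\{f_0=f_1=0\}$, it is the pullback of the
Fubini--Study form under $f\colon M\setminus Z\to\C P^1$. That form is
positive definite, so Theorem \ref{currents} gives $df(x)=0$ on
$M\setminus Z$ for all $x\in\h$. A leaf $L$ of $\Sigma$ is a connected
complex manifold and $L\cap Z$ is analytic in $L$. Hence $L\setminus Z$
is connected or empty, and $f$ is constant on it.
\end{pf}

\begin{pf}[Proof of Theorem \ref{dimension}]
Let $\theta_1,\dots,\theta_r$ be a basis of the complex-linear
functionals on $\g/\h$, viewed as invariant $(1,0)$-forms on $M$. They
vanish on $[\g,\g]$, so they are closed, hence holomorphic. At each
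point they form a basis of the $(1,0)$-covectors vanishing on $\Sigma$.

If $\theta\in\HH$, then $\ii\theta\wedge\bar\theta$ is closed and
positive, so $\theta$ vanishes on $\Sigma$ by Theorem \ref{currents}.
Thus $\theta=\sum c_j\theta_j$, where the $c_j$ are holomorphic and
therefore constant. This proves $\dim\HH=r$.

By Theorem \ref{main}, any meromorphic functions $f_1,\dots,f_{r+1}$
satisfy $df_1\wedge\dots\wedge df_{r+1}\equiv0$. On a compact connected
complex manifold, meromorphic functions whose differentials have
identically zero wedge product are algebraically dependent over $\C$;
this is the classical theorem of Thimm, Siegel and Remmert (\cite{R}).
So $a(M)\leq r$.

Finally, if the measures $T(x,y)\,\nu$ vanish for $x\in\h$, so do their
absolutely continuous parts. Theorem \ref{currents} therefore gives
$k(M)\leq r$, and the smooth closed form
$\ii\sum\theta_j\wedge\bar\theta_j$ has rank $r$.
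\end{pf}

\subsection{Meromorphic maps to K\"ahler manifolds}
\label{kahler}

\begin{pf}[Proof of Corollary \ref{maps}]
Let $\omega$ be a K\"ahler form on $X$, and
$\psi\colon M\dashrightarrow X$ a meromorphic map with indeterminacy
set $Z$. Its graph $Y\subset M\times X$ is a compact irreducible
analytic set. The current of integration $[Y]$ is closed and positive
by Lelong's theorem (\cite{L}). Denote by $p,q$ the projections of
$M\times X$. Then $p_*(q^*\omega\wedge[Y])$ is a closed positive
$(1,1)$-current on $M$, equal to $\psi^*\omega$ outside $Z$. By
Theorem \ref{currents}, the $I$-invariant subspace
\[
{\mathfrak k}:=\{x\in\g\mid d\psi(x)=0\text{ on }M\setminus Z\}
\]
contains $\h$. We show that it is rational.

Let $G$ act on the first factor of $M\times X$ from the right, and let
$K\subset G$ be the closed subgroup preserving $Y$. Clearly
$\operatorname{Lie}K\subset{\mathfrak k}$. Conversely, let
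$x\in{\mathfrak k}$. As $Z$ has real codimension greater than one, the
flow line of $x$ through almost every point misses $Z$, and $\psi$ is
constant on such lines. The part of $Y$ over these lines is invariant
under the flow and dense in $Y$. So $\operatorname{Lie}K={\mathfrak k}$,
and in particular $K\supset[G,G]$.

For $\gamma\in\Gamma$ and $g\in G$ we have
$\Gamma g\gamma=\Gamma g\cdot(g^{-1}\gamma^{-1}g\gamma)$. Thus $\gamma$
preserves each $[G,G]$-orbit in $M$, and $\Gamma\subset K$. It follows
that $K/\Gamma[G,G]$ is a closed subgroup of the real torus
$V/\Lambda$. Its Lie algebra is spanned by lattice vectors, so
${\mathfrak k}$ is rational and contains $\h_1$.

Hence $Y$ is invariant under $\exp\h_1$, and is the full preimage of
its image $Y'\subset B\times X$. By Remmert's theorem that proper
holomorphic images of analytic sets are analytic, $Y'$ is a compact
irreducible analytic set. Its projection to $B$ is one-to-one over the
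dense open set $\Psi(M\setminus Z)$. So $Y'$ is the graph of a
meromorphic map $\psi'$ with $\psi=\psi'\circ\Psi$. Taking $X=\C P^1$
gives $a(M)=a(B)$.
\end{pf}

\section{Examples}

\begin{example}[Kodaira surfaces]
Let $\g=\langle x,y,z,w\rangle$, with $[x,y]=z$ the only non-zero
bracket, $Ix=y$ and $Iz=w$. Here $A=\ad w=0$, so $\eta_t$ is visibly
constant and Step 2 gives $\eta(w,z)=0$. We get
$\h=\langle z,w\rangle$, and $\Psi$ is the elliptic fibration of the
surface. The form $x^*\wedge z^*+y^*\wedge w^*$ is closed,
$I$-invariant and non-degenerate. Thus semipositivity cannot be omitted
from Theorem \ref{algebra}.
\end{example}

\begin{example}[The upper half-plane]
On the solvable Lie algebra $\langle x,y\rangle$ with $[x,y]=y$ and
$Ix=y$, the form $x^*\wedge y^*$ is closed and positive definite. So
nilpotency cannot be replaced by solvability. The lower central series
stabilizes at $\langle y\rangle$, and the induction cannot start.
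\end{example}

\begin{example}[A non-holomorphic null foliation]
On $\C^2$ put $s=\operatorname{Re}z_1$ and $t=\operatorname{Re}z_2$.
In the domain $t>0$,
\[
\ii\partial\bar\partial\,\frac{s^2}{t}
=\frac{\sqrt{-1}}{2t}\,\alpha\wedge\bar\alpha,
\qquad\text{where }\alpha=dz_1-\frac st\,dz_2 .
\]
This form is closed and semipositive, but its kernel is not a
holomorphic sub-bundle. When dealing with arbitrary currents, as in the
computation of $k(M)$, it is therefore useful that Theorem
\ref{algebra} assumes nothing about the null-space.
\end{example}

\end{document}
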